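\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\cP}{{\cal P}}

\begin{document}
\title{On the error term in the product dimension of clique factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q(s,r)$ be the product dimension of the union of $r$ disjoint cliques
of size $s$, and put $k=\log_2 r$. Alon and Alweiss proved that
$Q(s,r)=(1+o(1))k$ for fixed $s$. How large is the error, and what happens
when $s$ grows with $r$? We prove that if $k=O(s)$ then
$Q(s,r)\ge \frac12(k+\sqrt{k^2+s^2})-o(s)$. Thus their formula can hold only
if $s=o(\log r)$, and $Q(s,2^s)>1.2s$ for large $s$. The proof combines
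linear algebra with an entropy decomposition and a Poisson-type estimate for
the probability that two random sets are disjoint. We also show that for
fixed $s$ the error is $O(\sqrt{\log r})$, and that for $s\le 5$ it is
$O(\log\log r)$.
\end{abstract}

\section{Introduction}

For $s,r\ge 2$ let $K_s(r)$ be the disjoint union of $r$ copies of $K_s$.
Its product dimension $Q(s,r)$ is the least $q$ for which there are $q$
proper vertex colorings of $K_s(r)$ such that any two vertices in different
cliques agree in one of them. Lov\'asz, Ne\v{s}et\v{r}il and Pultr \cite{LNP}
showed that $Q(2,r)=\lceil\log_2(2r)\rceil$ and asked about larger $s$. Using
a method of Gargano, K\"orner and Vaccaro \cite{GKV}, Alon and Alweiss
\cite{AA} proved that for fixed $s$ and $r\to\infty$,
\begin{equation}
\label{e1}
Q(s,r)=(1+o(1))\log_2 r .
\end{equation}

They left open the case in which $s$ grows with $r$, and singled out $r=2^s$.
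The upper bounds in this range were improved by Saxena, Velusamy and Weinberg
\cite{SVW}, and then by Fotakis, Platanos and Tolias \cite{FPT}, who showed
that $Q(s,s^s)\le se^{O(\sqrt{\log s})}$. As far as we know, no lower bound
asymptotically better than $\log_2 r$ has been published for any
$r\ge 2^s$. Our main result supplies one whenever $\log_2 r$ is at most a
constant multiple of $s$.

\begin{theo}
\label{t11}
Fix $C>0$. If $r\ge 2$ and $k=\log_2 r\le Cs$, then
$$
Q(s,r)\ge \frac{k+\sqrt{k^2+s^2}}{2}-o(s)
$$
as $s\to\infty$, uniformly in $r$. In particular, if $s=s(r)$ satisfies
(\ref{e1}), then $s=o(\log r)$.
\end{theo}

A family of vectors in $Z_s^q$ is called covering if the difference of any
two distinct members contains every element of $Z_s$. Let $R(s,q)$ be the
largest size of such a family. It is shown in \cite{AA} that $R(s,q)\ge r$
implies $Q(s,r)\le q$, and that $R(s,q)\le(2-\varepsilon)^q$ if $q\le Cs$
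with $C<\log_2 e$. Theorem \ref{t11} removes the restriction on $C$: for every
fixed $C$ and $s\le q\le Cs$ it gives
$$
R(s,q)\le 2^{\,q-s^2/(4q)+o(s)} .
$$

Our second result bounds the error in (\ref{e1}) from above.

\begin{theo}
\label{t12}
\begin{enumerate}
\item
For all $s,r\ge2$, $Q(s,r)\le\big(\sqrt{\log_2 r}+(2s)^{3/2}\big)^2$. Hence
$Q(s,r)=\log_2 r+O(\sqrt{\log r})$ for fixed $s$.
\item
For $s\le5$, $R(s,q)=\Omega(2^q/q^2)$. Hence
$Q(s,r)\le\log_2 r+2\log_2\log_2 r+O(1)$.
\end{enumerate}
\end{theo}

Part 1 is an adaptation of the construction in \cite{FPT}, and part 2 uses
lattice paths. A lower bound of the form $2^q/q^{O(1)}$ for $R(s,q)$ is proved
in \cite{AA} for $s\le3$ and conjectured there for every fixed $s$.

Most of the work goes into Theorem \ref{t11}. We show that after revealing
$o(s)$ bits about a random clique, a typical vertex receives fairly
predictable colors in at least about $s/2$ of the colorings. A typical other
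vertex of the clique hardly ever uses these colors, and this leads to a saving
in the dimension argument behind the bound $Q(s,r)\ge\log_2 r$.

Section 2 contains the dimension argument and a decomposition lemma. Theorem
\ref{t11} is proved in Section 3 and Theorem \ref{t12} in Section 4. Section 5
discusses what remains open. Entropy is denoted by $\Ent$ and is taken with
natural logarithms.

\section{Preliminaries}

The first lemma is a weighted form of the bound of \cite{LNP}. Its proof
follows the polynomial arguments in \cite{Bl} and \cite{AA}.

\begin{lemma}
\label{l21}
Let $u(x),v(x)\in\mathbb{R}^q$ be given for each $x$ in a finite set $\Omega$.
Suppose that $u(x)$ and $v(y)$ agree in some coordinate if and only if
$x\ne y$. Call a coordinate $i$ idle for $x$ if $u_i(x)\ne v_i(y)$ and
$v_i(x)\ne u_i(y)$ for all $y\in\Omega$, and let $D(x)$ be the set of these
coordinates. Then $\sum_x 2^{|D(x)|}\le 2^q$. In particular, the average of
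$|D(x)|$ is at most $q-\log_2|\Omega|$.
\end{lemma}

\begin{proof}
For $x\in\Omega$ and $S\subset D(x)$ put
$$
P_{x,S}(z)=\prod_{i\notin D(x)}(z_i-u_i(x))\prod_{i\in S}z_i .
$$
For $T\subset D(y)$ let $z_{y,T}$ be the vector that equals $v(y)$ outside
$D(y)$, is $1$ on $T$ and is $0$ on $D(y)\setminus T$. If $x\ne y$ then
$u_i(x)=v_i(y)$ for some $i$. This $i$ is idle for neither $x$ nor $y$, so
$P_{x,S}(z_{y,T})=0$. Also, $P_{x,S}(z_{x,T})\ne0$ exactly when $S\subset T$.
The multilinear polynomials $P_{x,S}$ are thus linearly independent, and there
are at most $2^q$ of them. The last assertion follows by convexity.
\end{proof}

Let $A$ be a random subset of a finite set $U$. Its marginals are
$\alpha(p)=\PP(p\in A)$, and for an event $E$ we write
$\alpha_E(p)=\PP(p\in A\mid E)$. We call $A$ \emph{$\lambda$-stable} if every
event $E$ of positive probability that is determined by $A$ satisfies
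\begin{equation}
\label{e2}
\sum_{p\in U}\Big(\sqrt{\alpha_E(p)}-\sqrt{\alpha(p)}\Big)^2
\le\lambda\ln\frac{e}{\PP(E)} .
\end{equation}
This implies, for any $S\subset U$, that
\begin{align}
\label{e3}
\sum_{p\in S}\alpha_E(p)&\le 2\sum_{p\in S}\alpha(p)
+2\lambda\ln\frac{e}{\PP(E)},\\
\label{e4}
\sum_{p:\ \alpha_E(p)\ge4\alpha(p)}\alpha_E(p)&\le4\lambda\ln\frac{e}{\PP(E)} .
\end{align}
Intersecting $A$ with a fixed set preserves $\lambda$-stability. By the
triangle inequality, conditioning on an event determined by $A$ of probability
at least $e^{-h}$, where $h\ge1$, leaves an $8\lambda h$-stable set.

The next lemma is in the spirit of the pinning, or correlation rounding,
arguments of \cite{Mo} and \cite{RT}.

\begin{lemma}
\label{l22}
Let $\lambda>0$, and for each $x$ in a finite set $\Omega$ let
$A(x)=\{(i,c_i(x)):i\in[q]\}\subset[q]\times[n]$. There is a partition $\cP$
of $\Omega$ with $\Ent(\cP)\le (q\ln n)/\lambda$ under the uniform measure,
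such that $A(X)$ is $\lambda$-stable whenever $X$ is uniform in a cell of
$\cP$.
\end{lemma}

\begin{proof}
Choose $\cP$ to minimize $\lambda\,\Ent(\cP)+\sum_i\Ent(c_i\mid\cP)$.
Comparison with the trivial partition bounds $\Ent(\cP)$. Take a cell of
measure $w$ and split off a subset $E$ of relative measure $\pi$. The entropy
of the partition grows by at most $w\pi\ln(e/\pi)$. The sum decreases by at
least $w\pi\sum_i d_i$, where $d_i$ is the Kullback--Leibler divergence of the
law of $c_i$ on $E$ from its law on the cell. By minimality,
$\sum_i d_i\le\lambda\ln(e/\pi)$. The divergence of $\mu$ from $\mu'$ is at
least $\sum_c(\sqrt{\mu(c)}-\sqrt{\mu'(c)})^2$, and (\ref{e2}) follows.
\end{proof}

\section{The lower bound}

\subsection{Disjointness of stable sets}

Two independent random lines in a projective plane always meet, although
their marginals are small and their expected intersection is bounded. We show
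that stable sets cannot behave in this way. In this subsection asymptotic
notation refers to a sequence of instances with $\lambda\to\infty$. A quantity
is \emph{negligible} if it is $O(\lambda^{-c})$ for every fixed $c$.

\begin{prop}
\label{p31}
Let $A,B$ be independent $\lambda$-stable random subsets of a set $U$ with
$|U|\le e^{\lambda}$. Suppose that all their marginals are at most $\theta$,
where $\theta$ is negligible, and that $m=\EE|A\cap B|=O(1)$. Then
$\PP(A\cap B=\emptyset)\ge e^{-m}-o(1)$.
\end{prop}

The points of $A\cap B$ may come in clusters. We will choose representatives
of the clusters and show that their number is asymptotically a mixture of
Poisson variables.

\begin{proof}
We may pass to subsequences freely. Assume, therefore, that $m\to m_0$, and
that $m_0>0$, as otherwise the union bound suffices. Let $\alpha,\beta$ be the
marginals of $A,B$, and let $\nu=\alpha\beta/m$, a probability distribution on
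$U$. Fix a linear order on $U$. Put $J=\lfloor\lambda^3\rfloor$ and
$\zeta=\theta^{1/4}+e^{-\lambda}$, so that $\zeta$ is negligible.

Call an event \emph{large} if its probability is at least $e^{-\lambda^6}$.
For a large event $E$ determined by $A$, (\ref{e2}) gives
$$
\sum_p\nu(p)\Big(\sqrt{\alpha_E(p)/\alpha(p)}-1\Big)^2\le2\theta\lambda^7/m,
$$
where the sum is over the support of $\nu$. By Markov's inequality, if $p$ has
law $\nu$ then
\begin{equation}
\label{e5}
|\alpha_E(p)/\alpha(p)-1|\le\zeta\quad
\mbox{with probability at least }1-\zeta .
\end{equation}
Here and below, each statement about $A$ has a counterpart for $B$.

For a sequence $\pp=(p_1,\ldots,p_t)$ write $\pp\subset A$ if all its terms
lie in $A$, and let $\alpha_\pp$ be the marginals conditioned on this event.
Define a probability measure $\PP_t$ as follows. Choose $p_1,\ldots,p_t$
independently from $\nu$. Then choose $A$ and $B$ independently from their laws
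conditioned on containing $\pp$. (If the condition has probability zero, let
the set be $U$.) Call $\pp$ \emph{normal} if $\PP(\pp\subset A)$ and
$\PP(\pp\subset B)$ are both at least $e^{-3\lambda t}$. The points with
$\min(\alpha(p),\beta(p))<e^{-2\lambda}$ have $\nu$-measure $O(\zeta)$. Hence,
by (\ref{e5}) and induction, for $t\le J$ the sequence $\pp$ is normal with
probability $1-O(t\zeta)$.

A \emph{rectangle} is a product ${\cal E}\times{\cal F}$ of two families of
subsets of $U$.

\begin{claim}
\label{c1}
Let $t<J$. For each $\pp\in U^t$ fix a partition of the pairs of subsets of $U$
into at most $e^{\lambda^5}$ rectangles, and let $W$ be the rectangle
containing $(A,B)$. The following two laws of $(\pp,W,p_{t+1})$ are at total
variation distance $O(J\zeta)$: its law under $\PP_{t+1}$, and the law in which
$(\pp,W)$ is drawn from $\PP_t$ and $p_{t+1}$ independently from $\nu$.
\end{claim}

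Indeed, under the second law, with probability $1-O(J\zeta)$ the sequence
$\pp$ is normal and $W={\cal E}\times{\cal F}$ has conditional probability at
least $e^{-2\lambda^5}$. The events $E=\{\pp\subset A,\ A\in{\cal E}\}$ and
$F=\{\pp\subset B,\ B\in{\cal F}\}$ are then large. By Bayes' rule the ratio of
the first law to the second is
$$
\frac{\alpha_E(p_{t+1})\,\beta_F(p_{t+1})}
{\alpha_\pp(p_{t+1})\,\beta_\pp(p_{t+1})} .
$$
By (\ref{e5}) this is $1+O(\zeta)$ with probability $1-O(\zeta)$, proving the
claim.

\medskip
For a sequence $\pp$ of length $t$ put
$$
R_A(\pp)=\{p:\alpha_\pp(p)>2^t\theta^{-1/2}\alpha(p)\},
$$
taken to be empty if $\PP(\pp\subset A)=0$. Define $R_B(\pp)$ similarly, and let
$R(\pp)=R_A(\pp)\cup R_B(\pp)$.

\begin{claim}
\label{c2}
For fixed $t\ge1$, with $\PP_t$-probability $1-o(1)$,
$A\cap R_A(\pp)\subset\bigcup_{j}R_A(p_j)$.
\end{claim}

This is trivial for $t=1$, so let $t\ge2$. Call a point \emph{new} for $\pp$ if
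it lies in $R_A(\pp)$ but in no $R_A(\pp')$ with $\pp'$ a subsequence of length
$t-1$. By induction and Claim \ref{c1}, it suffices to show that $A$ contains a
new point with probability $o(1)$. Suppose this probability is at least a
constant $\varepsilon>0$, and work under $\PP_J$. For each $t$-subset $T$ of
$[J]$ let $\pp_T$ be the corresponding subsequence, and let $w_T$ be the least
point of $A$ that is new for $\pp_T$, if there is one. By symmetry and repeated
use of Claim \ref{c1}, $w_T$ exists with probability at least
$\varepsilon-o(1)$.

We next show that these points are almost always distinct. Let $T\ne T'$, and
assume by symmetry that $J\in T'\setminus T$. By Claim \ref{c1}, up to an error
$O(J\zeta)$ we may draw $p_1,\ldots,p_{J-1}$ and $w=w_T$ from $\PP_{J-1}$, and
$p_J$ independently. Up to a similar error, $(p_1,\ldots,p_{J-1})$ is normal
and the value of $w$ has conditional probability at least $e^{-2\lambda}$. With
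$\pp'=\pp_{T'\setminus\{J\}}$, the event $(\pp',w)\subset A$ is then large. If
$w$ is new for $\pp_{T'}$, then $\alpha_{(\pp',p_J)}(w)>2\alpha_{\pp'}(w)$,
which by Bayes' rule means that
$$
\alpha_{(\pp',w)}(p_J)>2\alpha_{\pp'}(p_J).
$$
By (\ref{e5}) this has probability $O(\zeta)$. There are at most $J^{2t}$ pairs
$T,T'$, so the probability of any coincidence is negligible.

Let $S=\bigcup_T R_A(\pp_T)$. It follows that for some normal sequence $\pp$ of
length $J$ the conditional expectation of $|A\cap S|$ is at least
$(\varepsilon-o(1))\binom Jt=\Omega(\lambda^6)$. On the other hand, each event
$\pp_T\subset A$ is large, so (\ref{e4}) and the definition of $R_A$ give
$\sum_{p\in S}\alpha(p)\le 8J^t\theta^{1/2}\lambda^7=o(1)$. By (\ref{e3}) the
same expectation is at most $o(1)+2\lambda(1+3\lambda J)=O(\lambda^5)$. This
contradiction proves the claim.

\medskip
Call $(p_1,\ldots,p_t)$ \emph{fresh} if $p_{j+1}\notin R(p_1,\ldots,p_j)$ for
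$1\le j<t$. For fixed $t$ and large $\lambda$, a fresh sequence in $A\cap B$ has
distinct terms.

\begin{claim}
\label{c3}
For fixed $t$ and any function $\phi(\pp,A,B)$ with values in $[0,1]$,
$$
\EE\sum_{\pp}\phi(\pp,A,B)=m^t\,\EE_t\phi+o(1),
$$
where the sum is over the fresh sequences $\pp\subset A\cap B$ of length $t$,
and $\EE_t$ is expectation under $\PP_t$.
\end{claim}

To see this, let $\pp$ have length $j\le t$, and suppose that the events
$\pp\subset A$ and $\pp\subset B$ are large. By (\ref{e5}),
$\nu(R(\pp))=O(\zeta)$. Outside $R(\pp)$ all of
$\alpha,\beta,\alpha_\pp,\beta_\pp$ are at most $\eta=2^t\theta^{1/2}$, so by
(\ref{e2})
$$
\sum_{p\notin R(\pp)}\Big(\sqrt{\alpha_\pp(p)\beta_\pp(p)}
-\sqrt{\alpha(p)\beta(p)}\Big)^2\le8\eta\lambda^7=o(1).
$$
The Cauchy--Schwarz inequality now gives, uniformly in such $\pp$,
\begin{equation}
\label{e6}
\sum_{p}\big|\mathbf{1}_{p\notin R(\pp)}\,\alpha_\pp(p)\beta_\pp(p)
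-m\nu(p)\big|=o(1).
\end{equation}
For the other sequences $\pp$ of length $j$, the probabilities that they and
their extensions by one term lie in $A\cap B$ add up to at most
$2|U|^{j+1}e^{-\lambda^6}=o(1)$. Hence, by induction on the length,
$$
\sum_{\pp\in U^t}\Big|\mathbf{1}_{\pp\ \mathrm{fresh}}\,
\PP(\pp\subset A\cap B)-m^t\prod_{j}\nu(p_j)\Big|=o(1),
$$
and the claim follows.

\medskip
Call two distinct points $p,p'\in A\cap B$ \emph{adjacent} if $p'\in R(p)$. By
Bayes' rule this relation is symmetric. A \emph{root} is a point of $A\cap B$
adjacent to no smaller point of $A\cap B$. No two roots are adjacent, and the
number $N$ of roots is zero exactly when $A\cap B=\emptyset$. Since
$\EE N\le m$, we may assume that $N$ converges in distribution to some
$N_\infty$.

Let $N_t$ be the number of fresh sequences of $t$ roots. By Claims \ref{c2} and
\ref{c3}, with probability $1-o(1)$ every fresh sequence in $A\cap B$ of length
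less than $t$ satisfies the inclusion in Claim \ref{c2} and its counterpart for
$B$. In that case every sequence of $t$ distinct roots is fresh. Thus, with
probability $1-o(1)$, $N_t$ equals the falling factorial $(N)_t$.

Under $\PP_t$, let $\xi_j$ indicate that $p_j$ is a root. If all $\xi_j$ are $1$
and the two inclusions hold, then all other roots lie outside $R(\pp)$. For
normal $\pp$, (\ref{e6}) shows that $(A\cap B)\setminus R(\pp)$ has expected size
$m+o(1)$. By Claim \ref{c3} and Markov's inequality, for fixed $K>t$,
$$
\EE\big(N_t\mathbf{1}_{N>K}\big)\le\frac{m^{t+1}}{K-t}+o(1).
$$
Since $N_t\le K^t$ when $N\le K$, letting $K\to\infty$ gives
\begin{equation}
\label{e7}
\EE(N_\infty)_t=\lim\EE N_t=m_0^t\lim\PP_t(\xi_1=\cdots=\xi_t=1).
\end{equation}

It remains to identify these limits. Put $S=A\cap\bigcup_{j\le t}R_A(p_j)$ and
$S'=B\cap\bigcup_{j\le t}R_B(p_j)$. By (\ref{e4}) and Markov's inequality,
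$|A\cap R_A(p_1)|\le\lambda^3$ with $\PP_1$-probability $1-o(1)$. So by Claim
\ref{c1}, $|S|,|S'|\le t\lambda^3$ with $\PP_t$-probability $1-o(1)$. Subject to
these bounds the quadruple $(S,S',S\cap B,S'\cap A)$ has $e^{O(\lambda^4)}$
possible values. Each value defines a rectangle and determines
$\xi_1,\ldots,\xi_t$. The pairs violating the bounds form two more rectangles.
By Claim \ref{c1}, the laws of $(\xi_1,\ldots,\xi_t)$ under $\PP_t$ and under
$\PP_{t+1}$ therefore differ by $o(1)$.

Along a subsequence these laws converge for every $t$, and their limits define
an infinite exchangeable sequence of $0,1$ variables. By de Finetti's theorem
\cite[Section VII.4]{Fe}, such a sequence is a mixture of sequences of
independent, identically distributed variables. Hence there is a random variable
$\rho\in[0,1]$ for which (\ref{e7}) reads
$\EE(N_\infty)_t=m_0^t\,\EE\rho^t$ for all $t$. By inclusion--exclusion,
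$$
\PP(N_\infty=0)=\sum_{t\ge0}\frac{(-m_0)^t\,\EE\rho^t}{t!}
=\EE e^{-m_0\rho}\ge e^{-m_0}. \qedhere
$$
\end{proof}

\subsection{Heavy points}

We turn to Theorem \ref{t11}; from now on $s\to\infty$. Let $q=Q(s,r)$. A vertex
agrees with at most one vertex of any other clique in each coloring, so
$q\ge s$. The theorem is therefore trivial if $k\le s/2$, and it is also trivial
if $q\ge k+s$. After increasing $C$, we may assume that $k>s/2$ and
$s\le q\le Cs$.

First we reduce the number of colors. Put $n=qs^2$, and in each coloring map the
colors independently and uniformly to $[n]$. A given clique stays properly
colored in all the colorings with probability at least
$1-q\binom s2/n\ge1/2$. Fix maps for which the set $\Omega$ of such cliques has
size at least $r/2$.

Number the vertices of each clique by $[s]$ and put $U=[q]\times[n]$. For
$x\in\Omega$ and $a\in[s]$, let $A_a(x)\subset U$ consist of the $q$ points
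$(i,c)$ such that vertex $a$ of $x$ has color $c$ in the $i$th coloring. The sets
$A_1(x),\ldots,A_s(x)$ are pairwise disjoint, and
$A_a(x)\cap A_b(y)\ne\emptyset$ for all $a,b$ whenever $x\ne y$.

For each $a$ apply Lemma \ref{l22} to $A_a$ with $\lambda_0=\ln^2s$. This gives a
partition $\cP_a$ of $\Omega$ with $\Ent(\cP_a)=O(s/\ln s)$. Let
$\alpha_{a,x}(p)$ be the fraction of the members $y$ of the $\cP_a$-cell of $x$
for which $p\in A_a(y)$.

Next we find a gap in these marginals. Let $\ell=\ln\ln s$ and
$\tau_j=\exp(-\ell^j)$. The intervals $(\tau_{j+1},\tau_j]$ with
$2\le j\le\ell/(2\ln\ell)$ are disjoint, and their number tends to infinity. So
one of them, say $(\theta,\tau]$, contains $\alpha_{a,x}(p)$ for only $o(s)$
points $p\in A_a(x)$, on average over $a$ and $x$. Note that
$$
\theta=\tau^{\ell},\qquad e^{-\sqrt{\ln s}}\le\tau\le(\ln s)^{-\ell}.
$$
Define the sets of \emph{heavy} and \emph{light} points by
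$$
H_a(x)=\{p:\alpha_{a,x}(p)>\tau\},\qquad
L_a(x)=\{p:\alpha_{a,x}(p)\le\theta\}.
$$
They depend only on $a$ and the $\cP_a$-cell of $x$, and $|H_a(x)|\le q/\tau$. Let
$g$ be the average of $|A_a(x)\cap H_a(x)|$ over $a$ and $x$.

\begin{prop}
\label{p32}
$g\ge(1/2-o(1))s$.
\end{prop}

\begin{proof}
Suppose that $g\le(1/2-\delta)s$ along a sequence of instances, with $\delta>0$
fixed. Choose $(a,X)$ and $(b,Y)$ independently and uniformly from
$[s]\times\Omega$. Write $A,H,L,\alpha$ for $A_a(X),H_a(X),L_a(X),\alpha_{a,X}$,
and $B,H',L',\beta$ for the corresponding objects of $(b,Y)$. As the sets
$A_b(Y)$, $b\in[s]$, are disjoint, every set $S$ determined by $(a,X)$ satisfies
\begin{equation}
\label{e8}
\EE|S\cap B|\le\EE|S|/s,
\end{equation}
and the same holds with the two sides exchanged. In particular,
$\EE|A\cap B|\le C$, and the event
$$
G=\{A\cap B\cap(H\cup H')=\emptyset\}
$$
has probability at least $1-2g/s\ge2\delta$.

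Let $\Sigma$ record $a$, $b$, the $\cP_a$-cell of $X$, the $\cP_b$-cell of $Y$, and
the sets $A\cap H'$ and $B\cap H$. Given $\Sigma$, the cliques $X$ and $Y$ are
independent and uniform in subsets $E$ and $F$ of their cells. By (\ref{e8}), with
probability $1-o(1)$ both $A\cap H'$ and $B\cap H$ have size at most $\tau^{-2}$.
Put $h=\tau^{-3}$. Only $e^{o(h)}$ subsets of $U$ are that small, so with
probability $1-o(1)$ both $E$ and $F$ have relative size at least $e^{-h}$ in their
cells.

Let $\alpha_E,\beta_F$ be the marginals of $A,B$ given $\Sigma$, and put
$$
U'=\{p\in L\cap L':\ \alpha_E(p)\le4\theta,\ \beta_F(p)\le4\theta\}.
$$
If $E$ has relative size at least $e^{-h}$, then by (\ref{e4}) the sum of
$\alpha_E(p)$ over the points $p\in L$ with $\alpha_E(p)>4\theta$ is at most
$8\lambda_0h$. Given $a$, $b$, the two cells and $X$, each point of $L'$ lies in
$B$ with probability at most $\theta$. Since $\lambda_0h\theta=o(1)$, this and the
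symmetric argument show that $A\cap B$ meets $(L\cap L')\setminus U'$ with
probability $o(1)$. By (\ref{e8}) and the choice of the gap, $A\cap B$ contains a
point outside $H\cup L$ or outside $H'\cup L'$ with probability $o(1)$. Finally,
$A\cap B\ne\emptyset$ unless $X=Y$. Therefore the event
$$
G'=G\cap\{A\cap B\cap U'=\emptyset\}
$$
has probability $o(1)$.

We have $\PP(G\mid\Sigma)\ge\delta$ with probability at least $\delta$. Hence, by
Markov's inequality, we can fix a value of $\Sigma$ for which $E$ and $F$ have
relative size at least $e^{-h}$ and
$$
\PP(G\mid\Sigma)\ge\delta,\qquad
\EE\big(|A\cap B|\ \big|\ \Sigma\big)\le2C/\delta,\qquad
\PP(G'\mid\Sigma)=o(1).
$$
For this value, $G$ says that $A$ avoids the fixed set $B\cap H$ and that $B$
avoids the fixed set $A\cap H'$. Thus $A\cap U'$ and $B\cap U'$ stay independent
when we condition on $G$ as well. Their marginals are then at most
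$4\theta/\delta$, and their expected intersection is at most $2C/\delta^2$. They
are $\lambda$-stable for $\lambda=\tau^{-4}$, since
$8\lambda_0(h+\ln(1/\delta))\le\tau^{-4}$. Moreover, $|U|\le e^\lambda$ and
$\theta=\lambda^{-\ell/4}$ is negligible. By Proposition \ref{p31} they are
disjoint with probability at least $e^{-2C/\delta^2}-o(1)$, contradicting
$\PP(G'\mid\Sigma)=o(1)$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t11}}

We now consider two vertices of the same clique. Let $d_{a,b}(x)$ be the number of
$i\in[q]$ for which the $i$th point of $A_a(x)$ lies in $H_a(x)$ and the $i$th point
of $A_b(x)$ lies in $H_b(x)$. By the Cauchy--Schwarz inequality, the average of
$d_{a,b}(x)$ over $a,b,x$ is at least $g^2/q$. Its average over $a\ne b$ and $x$ is
thus at least $g^2/q-C$.

For $a\ne b$, partition $\Omega$ according to the $\cP_a$-cell of $x$, the
$\cP_b$-cell of $x$, and the two sets $A_b(x)\cap H_a(x)$ and $A_a(x)\cap H_b(x)$.
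Call this partition $\cP_{a,b}$. By disjointness, each of the two sets has average
size $O(1/\tau)$. A random subset of $U$ with expected size $t$ has entropy at most
$(t+1)\ln(|U|+1)$. So the average of $\Ent(\cP_{a,b})$ over $a\ne b$ is
$$
O(s/\ln s)+O(\tau^{-1}\ln s)=o(s).
$$

Let $x,y$ lie in the same cell of $\cP_{a,b}$. Then
$A_b(y)\cap H_a(x)=A_b(x)\cap H_a(x)$, and this set is disjoint from $A_a(x)$.
Hence no heavy point of $A_a(x)$ lies in $A_b(y)$. Similarly, no heavy point of
$A_b(x)$ lies in $A_a(y)$. Apply Lemma \ref{l21} to the cell, with $u(x)$ and $v(x)$
the color vectors of vertices $a$ and $b$ of $x$. All the coordinates counted by
$d_{a,b}(x)$ are idle for $x$. Averaging over the cells gives, for $X$ uniform in
$\Omega$,
$$
\log_2|\Omega|\le\frac{\Ent(\cP_{a,b})}{\ln2}+q-\EE\,d_{a,b}(X).
$$
Averaging over $a\ne b$ and using Proposition \ref{p32}, we get
$$
k\le q-\frac{g^2}{q}+o(s)\le q-\frac{s^2}{4q}+o(s).
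$$
Solving for $q$ gives the bound in the theorem. If $s\ge ck$ for a fixed $c>0$,
this bound is at least $(1+c')k$ for some $c'=c'(c)>0$ and all large $r$, so
(\ref{e1}) fails. \qed

\section{The upper bounds}

We use the following observation from \cite{AA}, which applies to any finite
abelian group $\Gamma$. Suppose there are $r$ vectors in $\Gamma^q$ such that the
difference of any two of them contains every element of $\Gamma$. Make each vector
$u$ a clique with vertex set $\Gamma$, and give its vertex $\gamma$ the color
$u_i+\gamma$ in the $i$th coloring. This shows that $Q(s,r)\le q$ for all
$s\le|\Gamma|$.

\subsection{General $s$}

Part 1 of Theorem \ref{t12} uses the idea of Fotakis, Platanos and Tolias
\cite{FPT} of convolving a binary word with a weighted set in convex position.
They double the length in order to obtain both signs of each difference. Working
in characteristic $2$ makes this unnecessary.

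Let $\Gamma$ be an elementary abelian $2$-group of order $n$, where $s\le n<2s$,
with nonzero elements $\gamma_1,\ldots,\gamma_{n-1}$. Put $b_j=(j,j^2)$ for
$1\le j<n$. Let $M\subset\mathbb{Z}^2$ be a box with $\lceil\sqrt{k/n}\rceil$
columns and $\lceil\sqrt{kn}\rceil$ rows, where $k=\log_2r$. There are at least $r$
functions $x:\mathbb{Z}^2\to\{0,1\}$ supported on $M$. For each of them define
$$
u_z(x)=\sum_{j=1}^{n-1}x(z-b_j)\gamma_j,\qquad z\in M+\{b_1,\ldots,b_{n-1}\},
$$
and append one zero coordinate. The length of these vectors is at most
$$
(\sqrt{k/n}+n)(\sqrt{kn}+n^2)=(\sqrt k+n^{3/2})^2 .
$$
Let $x\ne y$ and $1\le j<n$. Among $b_1,\ldots,b_{n-1}$, the function
$f(z_1,z_2)=2jz_1-z_2$ is maximized only at $b_j$. Choose $w$ to maximize $f$ among
the points where $x$ and $y$ differ. For $i\ne j$ we have $f(w+b_j-b_i)>f(w)$, so
$x$ and $y$ agree at $w+b_j-b_i$. Hence $u(x)-u(y)$ equals $\gamma_j$ in coordinate
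$w+b_j$, proving part 1.

\subsection{Small $s$}

For $x\in\{0,1\}^n$ let $h_i(x)=x_1+\cdots+x_i$, with $h_0(x)=0$. For a uniform word
$x$, the integers $h_n(x)$ and $\sum_ih_i(x)$ have variances $O(n)$ and $O(n^3)$. By
Chebyshev's inequality and the pigeonhole principle, there is a set of
$\Omega(2^n/n^2)$ words on which both are constant. For a word $x$ in this set put
$$
u_i(x)=2h_{i-1}(x)+h_i(x),\qquad 1\le i\le n,
$$
and append one zero coordinate.

For distinct $x,y$ in the set let $d_i=h_i(x)-h_i(y)$. This sequence starts and ends
at $0$ and changes by at most $1$ in each step. It is not identically zero and its
sum is zero, so it takes both signs. The pair $(d_{i-1},d_i)$ equals $(0,1)$ when the
sequence first becomes positive, and $(1,0)$ when it next returns to zero. In the
same way $(0,-1)$ and $(-1,0)$ occur. Thus $u(x)-u(y)$ contains $0,\pm1,\pm2$, and
the vectors form a covering family modulo any $s\le5$. Therefore
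$R(s,n+1)=\Omega(2^n/n^2)$, which proves part 2.

\section{Concluding remarks and open problems}

The main question we leave open is whether $Q(s,r)=O(s+\log r)$ for all $s$ and $r$.
For $r=2^s$, Theorem \ref{t11} and \cite{FPT} give
$$
\Big(\frac{1+\sqrt2}{2}-o(1)\Big)s\le Q(s,2^s)\le se^{O(\sqrt{\log s})} .
$$
We have no reason to believe that the constant on the left is sharp. A superlinear
bound would need a further idea, since Proposition \ref{p32} provides only linearly
many heavy points. We also do not know whether the necessary condition
$s=o(\log r)$ is sufficient for (\ref{e1}).

For fixed $s\ge3$ the order of $Q(s,r)-\log_2r$ is undetermined, and we cannot even
show that it is unbounded. The conjecture of \cite{AA} that
$R(s,q)=\Theta(2^q/q^{c(s)})$ would make it $O(\log\log r)$. Theorem \ref{t12}
establishes this consequence for $s\le5$. The lattice path argument guarantees four
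nonzero differences, one at each end of a positive and of a negative excursion, so
$s=6$ is the first case it does not reach.

\end{document}
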